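\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\pagestyle{plain}
\title{Electrostatic Skeletons\\ for All Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electrostatic skeleton of a planar domain is a positive measure in its closure which has the same exterior potential as the equilibrium measure and whose support has no simple loops. Huang proved that a convex $n$-gon has a skeleton made of at most $2n-3$ analytic curves if it satisfies a condition called strict descent, and conjectured that the condition always holds. We give a short proof of Huang's theorem, based on the inequality $\log s\le s-1$. The argument also proves the conjecture, so every convex polygon has an electrostatic skeleton.
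\end{abstract}

\maketitle

\section{Introduction and Results}
\subsection{Introduction}
Write
\[
U^\mu(z)=-\int\log|z-\zeta|\,d\mu(\zeta)
\]
for the logarithmic potential of a finite positive measure $\mu$ with compact support. Let $\Omega\subseteq\C$ be a bounded domain and let $\mu_E$ be the equilibrium measure of $\overline\Omega$.

\begin{quote}
\textbf{Definition.} An \emph{electrostatic skeleton} of $\Omega$ is a positive measure $\mu$ on $\overline\Omega$ such that $U^\mu=U^{\mu_E}$ on $\C\setminus\Omega$ and no simple loop is contained in $\supp\mu$.
\end{quote}

The existence of skeletons for convex polygons is a problem of Saff from 2003 (see \cite{ELR,LT}). Regular polygons were treated by Lundberg and Totik \cite{LT}. Triangles were treated by Eremenko, Lundberg and Ramachandran \cite{ELR,LR}, who continue the Green's function into the polygon by the maximum of its reflections in the sides. This continuation is subharmonic for every convex polygon. The difficulty is that the support of its Laplacian might contain a loop. Huang \cite{Huang} settled kites and isosceles trapezoids and, as the main result of that paper, all convex polygons satisfying the condition recalled below.

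\subsection{Structural Results}\label{notation}
From now on $\Omega$ is an open convex polygon with closed sides $L_1,\dots,L_n$, and $z_i$ is the vertex shared by $L_i$ and $L_{i+1}$, with indices modulo $n$. Let $\ell_i$ be the line through $L_i$, let $\sigma_i$ be the reflection in $\ell_i$, and let $H_i$ be the open half-plane bounded by $\ell_i$ that contains $\Omega$. Let $g$ be the Green's function of the exterior of $\Omega$ with pole at infinity, extended by zero to $\overline\Omega$. We put
\[
g_i=-g\circ\sigma_i,\qquad
S_{i,j}=\{z\in\overline{H_i}\cap\overline{H_j}: g_i(z)=g_j(z)\}\quad(i\ne j).
\]

\begin{definition}[Strict descent \cite{Huang}]
The polygon satisfies the \emph{strict descent condition} if, for all $i\neq j$, there is no point of $S_{i,j}$ at which $\nabla g_i$ and $\nabla g_j$ are parallel and $\nabla g_i\cdot\nabla g_j\ge0$.
\end{definition}

\begin{theorem}[Main Result]\label{main}
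Every convex $n$-gon has an electrostatic skeleton $\mu$. The support of $\mu$ is a tree made of at most $2n-3$ analytic curves, and $\mu$ is equivalent to the restriction of $\mathcal H^1$ to this tree.
\end{theorem}

As in \cite{Huang}, a curve that ends at a vertex of $\Omega$ is analytic away from that endpoint. Huang proved Theorem~\ref{main} assuming strict descent and conjectured that every convex polygon satisfies the assumption. This conjecture is our Proposition~\ref{descent}. We do not address uniqueness of the skeleton.

The proof starts from the function $\max_i g_i$ of \cite{ELR} and, following an idea of \cite{Huang}, moves down through its levels. In \cite{Huang} the level curves are tracked as curvilinear polygons, and most of the work goes into their angles, degenerations and splittings. We do not track them. At finitely many levels we discard the reflections that are no longer needed, and then we rule out loops by looking at a single maximum point. The bound $2n-3$ is a count of the edges of a tree with $n$ leaves. No result of \cite{Huang} or \cite{ELR} is used.

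\section{Preliminary}
\subsection{Logarithmic Potential and Green's Function}
We use the following classical facts (see \cite[Chapters 3 and 4]{Ransford}).
\begin{enumerate}[(F1)]
\item The support of $\mu_E$ is $\partial\Omega$, the function $g$ is continuous, and $g=-U^{\mu_E}-\log\mathrm{Cap}(\overline\Omega)$ on $\C$. Outside $\overline\Omega$ we have $g=\log|f|$, where $f$ is a conformal map onto $\{|w|>1\}$ fixing $\infty$.
\item A continuous function on an open set that is subharmonic off a finite set is subharmonic.
\item If $\tilde g$ is continuous and subharmonic on $\C$ and $\mu=(2\pi)^{-1}\Delta\tilde g$ has compact support, then $\tilde g+U^\mu$ is harmonic on $\C$.
\end{enumerate}
By (F1), $g_i$ is continuous on $\C$, and in $H_i$ it is negative and harmonic with nonzero gradient. Its zero set in $\overline\Omega$ is $L_i$. For $c<0$ the set $\{g_i=c\}$ is a regular analytic Jordan curve, along which $\nabla g_i$ is an inward normal.

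We also use the identity theorem in this form: near a common point, two regular analytic curves either coincide or meet only at that point.

\subsection{A disk inside each level curve}
The next lemma is the only estimate in the paper. The weighted barycenter in its proof is the one from the Gauss--Lucas theorem, and the bound by a quadratic is the device familiar from Weiszfeld's algorithm.

\begin{lemma}\label{disk}
For every $z\in H_i$ there is a point $v=v_i(z)\in\ell_i$ such that:
\begin{enumerate}[(a)]
\item $\nabla g_i(z)$ is a positive multiple of $v-z$;
\item $g_i(y)>g_i(z)$ whenever $y\ne z$ and $|y-v|\le|z-v|$;
\item if $j\neq i$ and $g_j(z)\le g_i(z)$, then the segment $[z,v]$ does not meet $\ell_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=\sigma_i(z)$, so that $p\notin\overline{H_i}$, and set
\[
M=\int\frac{d\mu_E(\zeta)}{|p-\zeta|^2},\qquad
b=\frac1M\int\frac{\zeta\,d\mu_E(\zeta)}{|p-\zeta|^2}\in\overline\Omega .
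\]
By (F1), $\nabla g(p)=M(p-b)$. For $q\ne p$, the inequality $\log s\le s-1$ gives
\begin{align*}
2\bigl(g(q)-g(p)\bigr)
&=\int\log\frac{|q-\zeta|^2}{|p-\zeta|^2}\,d\mu_E(\zeta)\\
&<\int\frac{|q-\zeta|^2-|p-\zeta|^2}{|p-\zeta|^2}\,d\mu_E(\zeta)
=M\bigl(|q-b|^2-|p-b|^2\bigr).
\end{align*}
The inequality is strict because $\mu_E$ is not carried by a line. The last equality holds because the numerator is an affine function of $\zeta$.

Let $v$ be the point where $[p,b]$ meets $\ell_i$, and let $B$ be the closed disk with center $v$ and radius $|p-v|=|z-v|$. It is contained in the closed disk with center $b$ and radius $|p-b|$. Hence
\begin{equation}\label{eq:disk}
g<g(p)\quad\text{on }B\setminus\{p\}.
\end{equation}
Also, $\nabla g(p)$ is a positive multiple of $p-v$. Since $\sigma_i$ preserves $v$ and $B$, reflecting these two statements gives (b) and (a).

Suppose that $[z,v]$ meets $\ell_j$ at $v'$, where $j\neq i$. Then
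\[
|\sigma_j(z)-v|\le|\sigma_j(z)-v'|+|v'-v|=|z-v'|+|v'-v|=|z-v|,
\]
so $\sigma_j(z)\in B$. Moreover $\sigma_j(z)\ne p$, because the perpendicular bisector of $[z,p]$ is $\ell_i\neq\ell_j$. Now \eqref{eq:disk} gives $g_j(z)>g_i(z)$, which proves (c).
\end{proof}

We call $s_i(z)=[z,v_i(z)]$ the \emph{$i$-th spoke} at $z$. A special case of (c) is
\begin{equation}\label{eq:side}
g_j>g_i\quad\text{on }\ell_j\cap H_i .
\end{equation}

\section{Strict descent condition}
\subsection{Proof of the condition}

\begin{proposition}\label{descent}
Every convex polygon satisfies the strict descent condition.
\end{proposition}

\begin{proof}
Let $z\in S_{i,j}\cap H_i\cap H_j$. If $\nabla g_i(z)$ and $\nabla g_j(z)$ had the same direction, one of the two spokes would contain the other, say $s_i(z)\supseteq s_j(z)$. Then $s_i(z)$ would meet $\ell_j$, contrary to Lemma~\ref{disk}(c).

By \eqref{eq:side}, the only other possible point of $S_{i,j}$ is the intersection point $o$ of $\ell_i$ and $\ell_j$. If $o$ is a vertex of $\Omega$, the gradients are not defined there. Otherwise they are the mirror images of $-\nabla g(o)\neq0$ in two non-parallel lines. They are then distinct vectors of equal length, so their directions differ.
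\end{proof}

\subsection{Geometry of the zero sets}
By Proposition~\ref{descent}, $\nabla g_i\ne\nabla g_j$ on $S_{i,j}\cap\Omega$, so this set is locally a regular analytic curve. A \emph{triple point} is a point of $\Omega$ at which three of the $g_i$ agree, and their common value is a \emph{triple value}. Part (a) below is a version of a lemma in \cite{Huang}, with a different proof.

\begin{lemma}\label{finite}\leavevmode
\begin{enumerate}[(a)]
\item If $\ell_i$ and $\ell_j$ meet at $o$, then $S_{i,j}$ is a curve $\gamma(\rho)$, $\rho\ge0$, with $|\gamma(\rho)-o|=\rho$, and $\gamma$ is analytic for $\rho>0$.
\item There are finitely many triple points.
\item For each $c<0$ the following set is finite:
\[
P_c=\{z\in\Omega: g_i(z)=g_j(z)=c\text{ for some }i\ne j\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take polar coordinates $(\rho,\theta)$ at $o$ in which $H_i\cap H_j=\{0<\theta<\alpha\}$ and the ray $\theta=0$ lies in $\ell_i$. By \eqref{eq:side}, $g_i-g_j$ is positive for $\theta=0$ and negative for $\theta=\alpha$. At a zero of $g_i-g_j$, Lemma~\ref{disk}(c) shows that the $i$-th spoke ends on the ray $\theta=0$ and the $j$-th spoke ends on the ray $\theta=\alpha$. So $\partial_\theta g_i<0<\partial_\theta g_j$ at every zero. Hence there is exactly one zero for each $\rho>0$, and it is analytic in $\rho$ by the implicit function theorem.

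(b) Fix distinct $i,j,k$, let $W=H_i\cap H_j\cap H_k$, and let $Z$ be the set of points of $\overline W$ where $g_i=g_j=g_k$. Three side lines of a convex polygon are never concurrent, so $Z\cap\partial W=\emptyset$ by \eqref{eq:side}. They are not all parallel either, so we may assume that (a) applies to $i,j$. If $Z\cap\Omega$ were infinite, it would accumulate at some $\gamma(\rho_0)\in W$. The analytic function $(g_i-g_k)\circ\gamma$ would then vanish on the largest interval around $\rho_0$ on which $\gamma$ stays in $W$. Since $o\notin W$, the left endpoint of this interval would give a point of $Z\cap\partial W$.

(c) If the analytic Jordan curves $\{g_i=c\}$ and $\{g_j=c\}$ have infinitely many common points in $\Omega$, they coincide. Then $\nabla g_i$ and $\nabla g_j$ are both inward normals at those points, contrary to Proposition~\ref{descent}.
\end{proof}

\subsection{A gradient between two others}
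The next lemma will show that certain reflections can be discarded. Its last step is the standard bisector argument from the theory of Voronoi diagrams.

\begin{lemma}\label{between}
Let $i,j,k$ be distinct, and let $V$ be a domain with $\overline V\subseteq\Omega$ on which $g_i,g_j,g_k<c$. Suppose that at some $x\in\partial V$ all three functions equal $c$ and
\[
\nabla g_i(x)=a\nabla g_j(x)+b\nabla g_k(x),\qquad a,b>0 .
\]
Then $g_i<c$ on $\partial V\setminus\{x\}$.
\end{lemma}

\begin{proof}
Write $\xi_j=\nabla g_j(x)$ and $\xi_k=\nabla g_k(x)$. These vectors are linearly independent, since otherwise two of the three gradients would have the same direction. The open sector
\[
\Sigma=\{x+s\xi_j+t\xi_k: s,t>0\}
\]
contains $v_i(x)$. Let $W=H_i\cap H_j\cap H_k$ and $Y=s_j(x)\cup s_k(x)$. The two rays bounding $\Sigma$ leave $\overline{H_j}$ and $\overline{H_k}$ at $v_j(x)$ and $v_k(x)$ respectively, so $\partial\Sigma\cap\overline W\subseteq Y$. Thus
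\begin{equation}\label{eq:sector}
\text{a connected subset of $\overline W\setminus Y$ that meets $\Sigma$ is contained in $\Sigma$.}
\end{equation}

We first show that $V\cap\Sigma=\emptyset$. By Lemma~\ref{disk}(b), $\max(g_j,g_k)\ge c$ on $Y$, so $V$ misses $Y$. Every unit vector $e=s\xi_j+t\xi_k$ with $s,t\ge0$ satisfies $\max(e\cdot\xi_j,e\cdot\xi_k)>0$, because $e\cdot e>0$. By compactness this maximum has a positive lower bound, so $\max(g_j,g_k)>c$ at all points of $\Sigma$ near $x$. As $V$ has points arbitrarily close to $x$, it is not contained in $\Sigma$. By \eqref{eq:sector} it misses $\Sigma$, and so does $\overline V$.

Now suppose that $y\in\partial V\setminus\{x\}$ and $g_i(y)=c$. Note that $g_j(y),g_k(y)\le c$. Consider the path
\[
\Gamma=s_i(y)\cup[v_i(y),v_i(x)].
\]
By Lemma~\ref{disk}(c) both $v_i(y)$ and $v_i(x)$ lie in the convex set $\overline W$, so $\Gamma\subseteq\overline W$. By Lemma~\ref{disk}(c) again, $Y$ misses $\ell_i$, which contains the second segment of $\Gamma$. By Lemma~\ref{disk}(b), the point $v_i(y)$ is strictly closer to $y$ than to $x$, while $v_j(x)$ and $v_k(x)$ are strictly closer to $x$ than to $y$. So the perpendicular bisector of $[x,y]$ separates $s_i(y)$ from $Y$. Hence $\Gamma$ misses $Y$, and \eqref{eq:sector} gives $y\in\Sigma$. This contradicts $\overline V\cap\Sigma=\emptyset$.
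\end{proof}

\section{Skeleton building algorithm}
\subsection{Discarding reflections}
For a nonempty set of indices $I$, let $G_I=\max_{i\in I}g_i$. Let $c_1>\dots>c_N$ be the triple values, which are negative, and put $c_0=0$ and $c_{N+1}=-\infty$. We define continuous functions $u_0\ge u_1\ge\dots\ge u_N$ on $\overline\Omega$, vanishing on $\partial\Omega$, such that on each component $V$ of $\{u_m<c_m\}$ we have $u_m=G_{I(V)}$ for some set $I(V)$.

Start with $I(\Omega)=\{1,\dots,n\}$ and $u_0=G_{I(\Omega)}$. Suppose that $u_{m-1}$ is defined, and let $V$ be a component of $\{u_{m-1}<c_m\}$. Then $\overline V$ lies in a component $V'$ of $\{u_{m-1}<c_{m-1}\}$, and $G_{I(V')}=c_m$ on $\partial V$.

\begin{quote}
Choose a \emph{minimal} subset $I(V)\subseteq I(V')$ such that $G_{I(V)}=c_m$ on $\partial V$. Set $u_m=G_{I(V)}$ on each such $V$, and $u_m=u_{m-1}$ elsewhere.
\end{quote}

On each $V$, the difference $u_{m-1}-u_m$ is nonnegative and agrees with one of the finitely many uniformly continuous functions $G_{I'}-G_I$ on $\overline\Omega$, which vanishes on $\partial V$. So $u_m$ is continuous, and $\{u_m<c_m\}=\{u_{m-1}<c_m\}$. This completes the induction.

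Let $u=u_N$. The steps after the $m$-th only lower values that are already below $c_{m+1}$. Therefore $\{u<c_m\}=\{u_m<c_m\}$ for $0\le m\le N$, and for each component $V$ of this set,
\begin{equation}\label{eq:band}
u=G_{I(V)}\quad\text{on }\overline V\cap\{u>c_{m+1}\}.
\end{equation}
The function $u$ is continuous and equals one of the $g_i$ at every point. Consequently,
\begin{equation}\label{eq:single}
\text{if $g_i(z)=u(z)$ for only one index $i$, then $u=g_i$ near $z$.}
\end{equation}

\begin{lemma}\label{sub}
The function $\tilde g$ equal to $u$ on $\overline\Omega$ and to $g$ elsewhere is subharmonic on $\C$. It is harmonic near each point of $\partial\Omega$ that is not a vertex.
\end{lemma}

\begin{proof}
Clearly $\tilde g$ is continuous. Near a point of $L_i$ that is not a vertex we have $u=g_i$ by \eqref{eq:single}, so $\tilde g$ is harmonic there by Schwarz reflection. Let $z\in\Omega$. If $u(z)$ is not a triple value, then $u$ is a maximum of harmonic functions near $z$ by \eqref{eq:band}. If $u(z)=c_m$ and $z\notin P_{c_m}$, then $u$ is harmonic near $z$ by \eqref{eq:single}. By Lemma~\ref{finite}(c) only finitely many points of $\overline\Omega$ remain, and (F2) applies.
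\end{proof}

\subsection{Absence of loops}
Let $K$ consist of $z_1,\dots,z_n$ and of those points of $\Omega$ that have no neighborhood on which $u$ equals a single $g_i$. By \eqref{eq:single}, $K$ is a compact subset of the nowhere dense set $\bigcup S_{i,j}$. We call the components of $\Omega\setminus K$ \emph{cells}. Distinct reflections never agree on an open subset of $\Omega$, so $u$ equals a single $g_i$ on each cell.

\begin{proposition}\label{cells}
The closure of every cell meets $\partial\Omega$.
\end{proposition}

\begin{proof}
Suppose that $D$ is a cell with $\overline D\subseteq\Omega$, and that $u=g_i$ on $D$. Let $c<0$ be the maximum of $u$ on $\overline D$, attained at $x$. By the maximum principle, $u<c$ on $D$. Choose $m$ with $c_{m+1}<c\le c_m$, let $V$ be the component of $\{u<c_m\}$ that contains $D$, and write $I=I(V)$. By \eqref{eq:band}, there is an open disk $B\subseteq\Omega$ centered at $x$ such that $u=G_I$ on $\overline V\cap B$. In particular $g_i=G_I$ on $D\cap B$, so $i\in I$. Put
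\[
A=\{j\in I\setminus\{i\}: g_j(x)=c\},\qquad
C=\operatorname{conv}\bigl(\{0\}\cup\{\nabla g_j(x):j\in A\}\bigr).
\]

\emph{Case 1: $\nabla g_i(x)\in C$.} By Carath\'eodory's theorem for cones in the plane, the nonzero vector $\nabla g_i(x)$ is a positive combination of one or two of the vectors $\nabla g_j(x)$, $j\in A$. By Proposition~\ref{descent} one does not suffice. So there are two, with indices $j\ne k$. Then $c$ is a triple value, which forces $m\ge1$, $c=c_m$ and $x\in\partial V$. On $V$ we have $g_i,g_j,g_k\le u_m<c$, so Lemma~\ref{between} gives $g_i<c$ on $\partial V\setminus\{x\}$. Since also $g_j(x)=c$, we get $G_{I\setminus\{i\}}=c_m$ on all of $\partial V$. This contradicts the minimality of $I$.

\emph{Case 2: $\nabla g_i(x)\notin C$.} Separating this vector from $C$, we find a direction $e$ with $\partial_eg_i(x)>0$ and $\partial_eg_i(x)>\partial_eg_j(x)$ for $j\in A$. After shrinking $B$ we have, throughout $B$ and for some $\delta>0$,
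\[
\partial_eg_i\ge\delta,\qquad
\partial_e(g_i-g_j)>0\ \ (j\in A),\qquad
g_i>g_j\ \ (j\in I\setminus(A\cup\{i\})).
\]
If $z\in D$ is close enough to $x$, the ray from $z$ in the direction $e$ reaches the level $g_i=c$ at a point $y\in B$. Since $D$ is open and $P_c$ is finite, we may choose $z$ so that $y\notin P_c$. We have $g_i(z)=G_I(z)$, so $g_i>g_j$ on $(z,y]$ for all $j\in I\setminus\{i\}$. Hence $G_I=g_i<c_m$ on $[z,y)$. This segment therefore misses $\partial V$ and stays in $V$, and $u=G_I=g_i$ near each of its points. By continuity $u(y)=c$, and \eqref{eq:single} shows that $u=g_i$ near $y$ as well. Thus $[z,y]$ misses $K$, so $y\in D$. This contradicts $u<c$ on $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\mu=(2\pi)^{-1}\Delta\tilde g$. By Lemma~\ref{sub}, this is a positive measure carried by $K$.

\emph{The potential.} By (F3), $\tilde g+U^\mu$ is harmonic on $\C$. It is $O(\log|z|)$ at infinity, hence constant. By (F1), $U^\mu-U^{\mu_E}$ is then constant on $\C\setminus\Omega$. This difference equals $(1-\mu(\C))\log|z|+o(1)$ at infinity, so the constant is zero.

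\emph{$K$ is a finite graph with analytic edges.} Near $z_i$ we have $u=u_0=\max(g_i,g_{i+1})$ by \eqref{eq:band}. So $K$ coincides there with $S_{i,i+1}$, which is a single arc ending at $z_i$ by Lemma~\ref{finite}(a).

Let $x\in K\cap\Omega$. The regular analytic curves $S_{i,j}$ through $x$ cut a small disk around $x$ into finitely many curvilinear sectors, and on each sector $u$ equals a single $g_i$. In this disk, $K$ is the union of those arcs issuing from $x$ across which the index changes. Going once around $x$, the index changes at least twice. If it changes exactly twice, then only two indices $i,j$ occur, and the two arcs are the two halves of $S_{i,j}$ at $x$.

Since $K$ is compact, it follows that $K$ is a finite graph. Its nodes are the $n$ leaves $z_1,\dots,z_n$ and some number $r$ of points of degree at least three. Each edge is a piece of one analytic curve $S_{i,j}$.

\emph{$K$ is a tree with at most $2n-3$ edges.} A simple loop in $K$ cannot pass through a leaf, so it would lie in $\Omega$ and enclose a cell. Proposition~\ref{cells} excludes this. Hence $K$ is a forest with $n+r$ nodes and, say, $E$ edges. Each of its components has a leaf, so the plane graph $K\cup\partial\Omega$ is connected. By Euler's formula this graph has $(E+n)-(n+r)+1$ bounded faces. These are the cells, and there are at least $n$ of them because every $g_i$ occurs. So $E\ge n+r-1$, which means that the forest is a tree and $E=n+r-1$. Counting degrees gives $2E\ge n+3r$. Therefore $r\le n-2$ and $E\le 2n-3$.

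\emph{The density.} Across an edge, $u$ changes from some $g_i$ to some $g_j$. The tangential derivatives of these two functions agree, and $\Delta u\geq 0$ is given by the jump of the normal derivative. So on the open edge
\[
d\mu=\frac1{2\pi}\,|\nabla g_i-\nabla g_j|\,d\mathcal H^1,
\]
and this density is positive by Proposition~\ref{descent}. The nodes carry no mass, because $U^\mu=\mathrm{const}-\tilde g$ is finite everywhere. Hence $\supp\mu=K$, and $\mu$ is equivalent to $\mathcal H^1$ on $K$. \qed

\end{document}
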